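# A short proof of the lower bound for waves with Hölder-regular damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the damped wave equation on a square or flat torus, with damping that vanishes on a strip and grows like the power $\beta\ge0$ of the distance to it. Kleinhenz proved that this equation is not stable at any rate faster than $t^{-(\beta+2)/(\beta+3)}$. We give a short, self-contained proof, based on the fact that $|v|^2$ is convex when $v''=iqWv$. The proof needs only a lower bound on the integral of the damping near the edges of the strip. Consequently, the decay estimate of Datchev and Kleinhenz is sharp for every damping in their class.

## 1. Introduction

Fix $0<a<b$. Let $M$ be the square $[-b,b]^2$ with Dirichlet boundary conditions, or the torus $(\mathbb R/2b\mathbb Z)^2$, with coordinates $(x,y)$. For a bounded measurable function $W=W(x)\ge0$, consider

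$$
z_{tt}-\Delta z+Wz_t=0,\qquad (z,z_t)|_{t=0}=(z_0,z_1). \tag{1}
$$

The data lie in $\mathcal D=(H^2\cap H_0^1)\times H_0^1$ on the square and in $\mathcal D=H^2\times H^1$ on the torus. We take for granted only the standard fact that (1) then has a unique solution in $C_tH^2\cap C^1_tH^1\cap C^2_tL^2$.

Write $\|\cdot\|$ for the $L^2$ norm, and set

$$
E(z,t)=\tfrac12\big(\|\nabla z(t)\|^2+\|z_t(t)\|^2\big),\qquad
m(t)^2=\sup_{0\ne(z_0,z_1)\in\mathcal D}\frac{E(z,t)}{\|z_0\|_{H^2}^2+\|z_1\|_{H^1}^2}.
$$

Equation (1) is *stable at rate* $f(t)$ if $m(t)\le Cf(t)$ for all $t>0$. We allow complex data. Splitting into real and imaginary parts shows that real data give the same $m$. Throughout,

$$
\beta\ge0,\qquad \alpha=\frac{\beta+2}{\beta+3},\qquad 0<\sigma<b-a.
$$

**Theorem 1.** *Let $W=W(x)\ge0$ be bounded and even, with $W=0$ for $|x|<a$. Suppose that, for some $\kappa>0$,*

$$
\int_a^{a+s}W(x)\,dx\ge\kappa s^{\beta+1}\qquad\text{for }0<s\le\sigma. \tag{2}
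$$

*Then, on the square and on the torus, there is $c>0$ such that*

$$
m(t)\ge c(1+t)^{-\alpha}\qquad\text{for all }t\ge0.
$$

*In particular, (1) is not stable at rate $t^{-\alpha-\varepsilon}$ for any $\varepsilon>0$.*

The main theorem of Kleinhenz [K, Theorem 1.1] concerns even dampings that vanish for $|x|<a$, equal $(|x|-a)^\beta$ for $a<|x|<a+\sigma$, and are bounded and positive beyond. These satisfy (2) with $\kappa=1/(\beta+1)$. So Theorem 1 contains that theorem, as well as the lower bound on $m(t)$ stated after it in [K].

### Previous results and proofs

Anantharaman and Léautaud [AL] showed on the torus that an undamped strip excludes every rate $t^{-1-\varepsilon}$. For constant damping on a strip, Nonnenmacher [AL, Appendix B] excluded the rates $t^{-2/3-\varepsilon}$, and Stahn [St] proved decay at rate $t^{-2/3}$.

Kleinhenz [K] proved the lower bound for all $\beta\ge0$. He also proved a separate upper bound with exponent $(\beta+2)/(\beta+4)$, which Datchev and Kleinhenz [DK] improved on the torus to the sharp exponent $\alpha$. We do not reprove these upper bounds. Kleinhenz and Wang [KW] treated unbounded damping, with $-1<\beta<0$.

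The proof of the lower bound in [K] has four parts.

1. A rescaled half-line problem $-F''+ix^\beta F=\theta F$ is solved using the Neumann spectrum of $-\partial_x^2+x^\beta$ and the Lax–Milgram theorem. Its boundary value is shown to be holomorphic in $\theta$.
2. The implicit function theorem gives a complex eigenvalue for which $F$ matches a trigonometric solution in the strip.
3. The matched solution is cut off, and the error is bounded by semiclassical elliptic estimates.
4. Semigroup results from [AL, BD, BT] turn the quasimodes into a statement about decay.

The simplest versions I know are those of Sun [Su, §7.1] and Achammer and Kleinhenz [AK, §3.2]. The latter, from 2026, follows the former and still uses all four parts.

### What is new

The proof below uses none of these four parts, for two reasons.

First, no eigenvalue has to be found. We add a constant to the Dirichlet ground state of the strip to make the two pieces match. This produces an error of the size we can afford.

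Second, the spectral parameter can be left out of the equation in the damped region. The potential there is then purely imaginary, so the squared modulus of the solution is convex. This gives the only estimate we need, directly on $[a,b]$ and for the actual damping.

Since nothing is rescaled, the exact power law is replaced by the one-sided condition (2). No regularity of $W$ is needed, nor any positivity away from the edges of the strip.

Section 2 is the complete proof of Theorem 1. Section 3 is a supplement that removes the evenness assumption.

Several ingredients are borrowed. Separating variables and joining two pieces at the edge of the strip is the strategy of Nonnenmacher and Kleinhenz, and our real frequencies are those used in [AK]. Identity (4) is the classical Green identity for an ordinary differential equation. Step 3 is the standard comparison of an approximate solution with an exact one, as in Ralston [R]. Local integrals of the damping and ODE quasimodes also appear in Shin [Sh], in the different regime where there is no undamped strip.

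## 2. Proof of Theorem 1

For a positive integer $n$, put

$$
k=\frac{\pi}{2a},\qquad \eta=\frac{\pi n}{b},\qquad q=q_n=\sqrt{k^2+\eta^2},\qquad h=q^{-1/(\beta+2)}.
$$

We take $n$ large enough that $q\ge1$ and $h\le\sigma$. Constants $c,C,C_0>0$ do not depend on $n$ or $t$. Since $qh^{\beta+2}=1$, hypothesis (2) gives

$$
q\int_a^{a+h}W\ge\frac{\kappa}{h}. \tag{3}
$$

As $W$ is bounded, solutions of the linear ordinary differential equations below are $C^1$ with Lipschitz derivative. The equations hold almost everywhere.

### Step 1. The damped region

**Lemma.** *Let $v\not\equiv0$ solve $v''=iqWv$ on $[a,b]$, with $v(b)=0$ or $v'(b)=0$. Then*

$$
\max_{[a,b]}|v|\le(2+\kappa^{-1})\,h\,|v'(a)|.
$$

*Proof.* Put $r=|v(a)|$ and $p=|v'(a)|$. The function $v'\bar v$ vanishes at $b$, and

$$
(v'\bar v)'=|v'|^2+iqW|v|^2. \tag{4}
$$

By the real part of (4), the derivative $(|v|^2)'=2\operatorname{Re}(v'\bar v)$ is nondecreasing. It vanishes at $b$, so $|v|^2$ is convex and nonincreasing. Hence $r=\max|v|>0$. Also, $|v|^2$ lies above its tangent line at $a$, so

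$$
|v|^2\ge r^2-2rph\qquad\text{on }[a,a+h].
$$

If $r\le2ph$, we are done. Otherwise, integrate the imaginary part of (4) and use (3):

$$
rp\ \ge\ -\operatorname{Im}(v'\bar v)(a)\ =\ q\int_a^bW|v|^2\ \ge\ \frac{\kappa}{h}\,(r^2-2rph).
$$

Dividing by $\kappa r/h$ gives $r\le(2+\kappa^{-1})hp$. ∎

### Step 2. The quasimode

Solve $v''=iqWv$ on $[a,b]$ with Cauchy data $(v(b),v'(b))=(0,1)$ for the square, or $(1,0)$ for the torus. By the lemma, $v'(a)\ne0$. Multiply $v$ by a constant so that $v'(a)=-k$. Define

$$
\phi(x)=\begin{cases}\cos kx,&|x|\le a,\\ 0,&a\le|x|\le b,\end{cases}
\qquad
w(x)=\begin{cases}v(a),&|x|\le a,\\ v(|x|),&a\le|x|\le b,\end{cases}
\qquad u=\phi+w.
$$

The function $u$ is even and continuous, and both of its one-sided derivatives at $a$ equal $-k$. Hence $u\in H^2(-b,b)$. For the square, $u(\pm b)=0$. For the torus, $u(b)=u(-b)$ and $u'(\pm b)=0$, so $u$ satisfies the periodic boundary conditions.

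Computing separately on $|x|<a$ and $|x|>a$, and applying the lemma, we obtain

$$
-u''+iqWu=k^2\phi,\qquad \max|u-\phi|\le Ch. \tag{5}
$$

Set $U(x,y)=u(x)\sin\eta y$. Then $U\in H^2(M)$ satisfies the boundary conditions. Since $q^2=k^2+\eta^2$,

$$
F:=(-\Delta+iqW-q^2)U=k^2(\phi-u)\sin\eta y.
$$

By (5), $\|F\|\le Ch$ and $\|U\|\to\sqrt{ab}$ as $n\to\infty$. Also by (5), $|u|\le C$ and $|u''|\le Cq$, whence $\|u'\|^2=-\int u''\bar u\le Cq$. Each $y$-derivative of $U$ costs a factor $\eta\le q$. So there is $n_0$ such that, for $n\ge n_0$,

$$
\|F\|\le C_0h\|U\|,\qquad \|U\|_{H^2}+q\|U\|_{H^1}\le Cq^2\|U\|,\qquad U\neq0. \tag{6}
$$

### Step 3. A slowly decaying solution

Let $z$ solve (1) with data $(U,iqU)\in\mathcal D$. The difference $g=e^{iqt}U-z$ has zero initial data and solves $g_{tt}-\Delta g+Wg_t=e^{iqt}F$. Therefore

$$
\frac{d}{dt}E(g,t)=\operatorname{Re}\int_Me^{iqt}F\,\bar g_t-\int_MW|g_t|^2\le\|F\|\sqrt{2E(g,t)}.
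$$

Integrating gives $\|g_t(t)\|\le\sqrt{2E(g,t)}\le t\|F\|$. By (6),

$$
\sqrt{2E(z,t)}\ge\|z_t(t)\|\ge q\|U\|-t\|F\|\ge(q-C_0ht)\|U\|.
$$

Since $q/h=q^{1/\alpha}$, the right side is at least $q\|U\|/2$ when $q\ge(2C_0t)^\alpha$. By (6), the data have norm at most $Cq^2\|U\|$. Thus

$$
m(t)\ge\frac{c}{q_n}\qquad\text{whenever } n\ge n_0\text{ and }q_n\ge(2C_0t)^\alpha.
$$

Given $t\ge0$, take the least such $n$. Consecutive values of $q_n$ differ by at most $\pi/b$, so $q_n\le C(1+t)^\alpha$. Hence $m(t)\ge c(1+t)^{-\alpha}$, which proves Theorem 1. ∎

## 3. Supplement: damping that is not even

**Theorem 2.** *Theorem 1 remains true without the assumption that $W$ is even, provided that also*

$$
\int_{-a-s}^{-a}W(x)\,dx\ge\kappa s^{\beta+1}\qquad\text{for }0<s\le\sigma.
$$

*Proof.* The argument following (5) did not use evenness. It therefore suffices to find $u\in H^2(-b,b)$ that satisfies (5) and the Dirichlet or periodic boundary conditions.

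With either set of boundary conditions, a solution of $-f''+iqWf=0$ satisfies $\int|f'|^2+iq\int W|f|^2=0$. It is thus constant, and then zero because $\int W>0$. So the boundary conditions give an invertible $2\times2$ system for the constants of integration, and $-u''+iqWu=k^2\phi$ has a unique solution satisfying them.

Put $w=u-\phi$ and $r=\max|w|$. Since $W\phi=0$ and $\phi''=-k^2\phi+k(\delta_a+\delta_{-a})$,

$$
-w''+iqWw=k(\delta_a+\delta_{-a}). \tag{7}
$$

As in (4), $|w|^2$ is convex on each component of the complement of $\{\pm a\}$ in the interval or circle. In the Dirichlet case we also have $w(\pm b)=0$. So the maximum $r$ is attained at $a$ or $-a$. The hypotheses are invariant under reflection, so we may assume $r=|w(a)|$.

Pairing (7) with $\bar w$ and taking real and imaginary parts gives

$$
\int|w'|^2\le2kr,\qquad q\int W|w|^2\le2kr.
$$

By (3) and the second inequality, some $x_0\in[a,a+h]$ has $|w(x_0)|^2\le2krh/\kappa$. By Cauchy–Schwarz and the first inequality,

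$$
r\le|w(x_0)|+\sqrt h\,\|w'\|\le(1+\kappa^{-1/2})\sqrt{2krh}.
$$

Hence $r\le2k(1+\kappa^{-1/2})^2h$, which is the bound in (5). ∎

Now take $M=(\mathbb R/2\pi\mathbb Z)^2$. Let $V(x)=0$ for $|x|\le a$ and $V(x)=(|x|-a)^\beta$ for $a<|x|\le\pi$. The theorem of Datchev and Kleinhenz [DK] states that $m(t)\le Ct^{-\alpha}$ whenever $W=W(x)$ satisfies

$$
A^{-1}V\le W\le AV\qquad\text{for some }A\ge1. \tag{8}
$$

They note that, by [K], this is optimal when $W=V$ near $|x|=a$. Every $W$ satisfying (8) meets the hypotheses of Theorem 2, so that restriction can be dropped.

**Corollary.** *For every measurable $W=W(x)$ satisfying (8), there are $c,C>0$ such that*

$$
c\,t^{-\frac{\beta+2}{\beta+3}}\le m(t)\le C\,t^{-\frac{\beta+2}{\beta+3}}\qquad\text{for all }t\ge1.
$$
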